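\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\br}{\mathbf r}
\newcommand{\fo}{\mathrm{fo}}
\newcommand{\dminus}{\mathbin{\dot-}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Finite matrix rings and matrix ultraproducts]{Finite matrix rings almost classify matrix ultraproducts}
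\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the tracial ultraproduct of the algebras $M_n(\C)$ with the ordinary ultraproduct of the finite rings $M_n(\F_2)$. An isomorphism between two such rings induces an isomorphism between the corresponding II$_1$ factors. Conversely, for every rational $\theta<1$, an isomorphism between the factors induces an isomorphism between the rings of size $(1+o(1))n^\theta$. The same holds for elementary equivalence. This classifies matrix ultraproducts by a discrete invariant, up to an arbitrarily small loss in the exponent. The main step is to show that a single predicate defines every binary relation on a set of $n^\theta$ unitaries in $M_n(\C)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bn=(n_j)$ be a family of positive integers tending to infinity along an ultrafilter $\cU$, which we regard as part of the datum $\bn$. The associated \emph{matrix ultraproduct} is the tracial ultraproduct $\M_\bn:=\prod_\cU M_{n_j}(\C)$. This II$_1$ factor does not change if $\bn$ is replaced by a family $\bn'$ with $\lim_\cU n_j'/n_j=1$, in which case we write $\bn'\sim\bn$. We are concerned with the problem of deciding when $\M_\bn$ and $\M_\bm$ are isomorphic; see \cite[Problem 1]{KE}. The families $\bn$ and $\bm$ may carry different ultrafilters.

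Popa asked in 2008 whether there are uncountably many isomorphism classes. When the continuum hypothesis fails, there are at least two by Farah, Hart, and Sherman \cite{FHS}, and in fact $2^{\mathfrak c}$ by Farah and Shelah \cite{FS}. The question was recently answered in ZFC in two independent papers. Ando and Goldbring \cite{AG} used definable groups to show that $\M_\bn$ is not elementarily equivalent to any of its proper amplifications. Alekseev and Thom \cite{AT} showed that $\M_\bn$ remembers its diagonal subalgebra, and hence the metric ultraproduct of the symmetric groups $\operatorname{Sym}(n_j)$.

These results give necessary conditions for isomorphism. They are extracted from groups of order at most $n!$, whereas the unit ball of $M_n(\C)$ contains $e^{cn^2}$ points at mutual distance at least $c$ in the $2$-norm. For a condition that is also sufficient, it is natural to turn to a discrete structure of the latter size. We use the ordinary ultraproduct of finite rings
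\[
\E_\bn:=\prod\nolimits_\cU M_{n_j}(\F_2).
\]
Write $\bn\approx\bm$ if $\E_{\bn'}\cong\E_{\bm'}$ for some $\bn'\sim\bn$ and $\bm'\sim\bm$. Define $\bn\approx_\fo\bm$ in the same way, using elementary equivalence of rings. Finally, set $\bn^\theta:=(\lfloor n_j^\theta\rfloor)$. Our main result is a theorem of ZFC:

\begin{thm*}\leavevmode
\begin{enumerate}
\item If $\bn\approx\bm$, then $\M_\bn\cong\M_\bm$.
\item If $\M_\bn\cong\M_\bm$, then $\bn^\theta\approx\bm^\theta$ for every rational $\theta\in(0,1)$.
\end{enumerate}
Both statements remain true with $\approx_\fo$ and $\equiv$ in place of $\approx$ and $\cong$.
\end{thm*}

We have not been able to prove (2) for $\theta=1$, which would make the invariant complete. The theorem does give an exact classification of the families $(\M_{\bn^\theta})_{\theta<1}$. Let $\A_\bn$ denote the operator norm ultraproduct of the algebras $M_{n_j}(\C)$, equipped with the limit trace.

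\begin{cor*}
The following are equivalent, where $\theta$ ranges over the rationals in $(0,1)$:
\begin{enumerate}
\item[(a)] $\M_{\bn^\theta}\cong\M_{\bm^\theta}$ for every $\theta$.
\item[(b)] $\bn^\theta\approx\bm^\theta$ for every $\theta$.
\item[(c)] For every $\theta$, there are $\bn'\sim\bn^\theta$, $\bm'\sim\bm^\theta$, and a trace-preserving isomorphism $\A_{\bn'}\cong\A_{\bm'}$.
\end{enumerate}
All three hold whenever $\M_\bn\cong\M_\bm$.
\end{cor*}

Thus $\M_\bn$, in which every matrix of rank $o(n)$ has been set to zero, remembers the C$^*$-ultraproduct in dimension $(1+o(1))n^\theta$. The theorem of Ando and Goldbring is another consequence; see Remark \ref{rem:fundamental}.

Most of the paper is devoted to the following definability result, which is stated precisely as Theorem \ref{thm:shatter}.

\begin{thm*}
Let $n$ be a power of $2$ and let $\theta<1$. Then $\M_\bn$ contains a definable set $Y$ of at least $n^\theta$ mutually orthogonal unitaries such that a single definable predicate, with varying parameters, defines every internal subset of $Y\times Y$.
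\end{thm*}

In other words, a bounded number of $n\times n$ matrices can store $n^{2-\varepsilon}$ bits so that each bit can be read by a formula. The exponent $2$ cannot be exceeded, because formulae are uniformly continuous and the unit ball has nets of size $e^{O(n^2)}$. Uniform continuity is also the main obstacle. No formula can see a single entry of a matrix, and passing from a matrix to one of its blocks magnifies errors, so this cannot simply be repeated $\log n$ times.

We deal with this by correcting the error after every step, in the spirit of von Neumann's restoring organs \cite{vN}. Correction requires a set of $e^{cm^2}$ isolated points of $M_m(\C)$ to which a formula can round. We find these among the local maxima of a random noncommutative polynomial, adapting the planting argument used to prove shattering in random constraint satisfaction problems and spin glasses \cite{ACO,EMS}. A random projection, as in the Dvoretzky--Milman theorem, then lets a few such points in $M_{Lm}(\C)$ encode nearly $L^2$ such points in $M_m(\C)$. Lastly, a noncommutative version of a locally decodable code \cite{KT} lets one quantifier range over sequences of $\log n$ matrices. From \cite{AG} we take the use of quantum expanders and the Kac--Takesaki operator to define groups, and the use of the Gowers--Hatami theorem to recover the dimension from a definable group.

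Section \ref{sec:outline} derives the main theorem from three statements, which are proved in Sections \ref{sec:branch}, \ref{sec:sequences}, and \ref{sec:lift}. We use the basic theory of definability in continuous logic \cite[Section 9]{BBHU} and standard facts about Gaussian processes and random matrices \cite{LT,V}.

\section{Outline of the proof}\label{sec:outline}

Ultrafilters may live on arbitrary index sets. Since $n_j\to\infty$, they are countably incomplete. We usually suppress the index $j$. Thus an \emph{internal} integer, set, or function is a family of such objects modulo $\cU$, and $\M_\bn$ consists of the bounded elements of the internal algebra $M_n:=M_n(\C)$ modulo those of infinitesimal $2$-norm. Traces are normalized, $N_1$ is the operator norm unit ball of $N$, and the $2$-norm of a tuple is the maximum of the $2$-norms of its entries.

We prove the main theorem in the following form.

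\begin{thm}\label{thm:main}\leavevmode
\begin{enumerate}
\item If $\E_\bn\cong\E_\bm$, then there is a trace-preserving isomorphism $\A_\bn\cong\A_\bm$. In particular, $\M_\bn\cong\M_\bm$.
\item If $\M_\bn\cong\M_\bm$ and $\theta\in(0,1)$ is rational, then $\E_{\bn^\theta}\cong\E_\br$ for some $\br\sim\bm^\theta$.
\end{enumerate}
\end{thm}

We first replace the rings by something more combinatorial. Call a bijection $X\to X'$ between internal finite sets a \emph{$2$-isomorphism} if it carries the family of internal subsets of $X^2$ onto the family of internal subsets of $X'^2$. The bijection need not be internal, and $X$ and $X'$ may come from different ultrafilters.

\begin{prop}\label{prop:ring}
$\E_\bn\cong\E_\bm$ if and only if there is a $2$-isomorphism between internal sets of sizes $n$ and $m$.
\end{prop}

\begin{proof}
Identify matrices over $\F_2$ with binary relations. A $2$-isomorphism preserves symmetric differences. It also preserves the parity of an internal set, as even sets are those having an internal involution without fixed points. Hence it preserves sums and products of matrices.

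Conversely, let $J$ be the upper triangular nilpotent Jordan block. The idempotents with $J$-invariant range and $J^{\mathsf T}$-invariant kernel are exactly the matrices $e_{11}+\dots+e_{aa}$, $0\le a\le n$. The set $X=\{e_{aa}\}$ consists of the minimal idempotents that are differences of two of these, so it is definable with parameters. Its image $X'$ under a ring isomorphism is therefore internal. The elements of $X'$ are pairwise orthogonal minimal idempotents with no common nonzero annihilator, so they are the diagonal matrix units for some internal basis. On both sides, the internal binary relations are exactly the sets $\{(e,f):exf\neq0\}$, with $x$ in the ring.
\end{proof}

Part (1) of Theorem \ref{thm:main} is now a consequence of the next result, proved in Section \ref{sec:lift}.

\begin{thm}\label{thm:lift}
A $2$-isomorphism between internal sets of sizes $n$ and $m$ induces a trace-preserving isomorphism $\A_\bn\cong\A_\bm$.
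\end{thm}

For part (2), suppose for the moment that $n=2^l$, so that $M_n=M_2^{\otimes l}$. Let $N(k)$ be the subalgebra formed by the last $k$ tensor factors. Let $P(k)$ be the group generated by the copies of
\[
\mathsf X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \mathsf Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\]
in these factors, and let $Y(k)$ be the subgroup generated by the copies of $\mathsf X$. Then $|P(k)|=2\cdot4^k$, $|Y(k)|=2^k$, and distinct elements of $P(k)$ are at distance at least $\sqrt2$.

\begin{thm}\label{thm:shatter}
Let $n=2^l$, let $k\geq1$ be an internal integer with $\lim_\cU k/l<1$, and set $Y:=Y(k)$. There is a definable predicate $\varphi(x,g,g')$ on $\M_\bn$, with $x$ a finite tuple, such that for every internal $S\subseteq Y^2$ there is $x$ with $\varphi(x,\cdot)=1_S$ on $Y^2$.
\end{thm}

\subsection{Preliminaries on definability}

Variables range over unit balls, and definability is always with parameters. Every definable predicate has an \emph{internal lifting}, that is, an internal function whose standard part it is. For formulae this is {\L}o\'s's theorem, and for uniform limits it follows by diagonalization.

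\begin{fact}[{\cite[Proposition 4.1]{Io}}]\label{fact:gap}
There is $c_0\geq1$ such that for every $a$ there are $v_1,v_2\in\mathrm U(a)$ satisfying
\[
\|x-E_{1\otimes M_b}(x)\|_2\le p_v(x):=c_0\sum_{i=1,2}\|[x,v_i\otimes1]\|_2
\]
for all $b$ and all $x\in M_a\otimes M_b$.
\end{fact}

Consequently, the powers of $\frac12+\frac18\sum_i(\Ad v_i+\Ad v_i^*)$ converge to $E_{1\otimes M_b}$ on $L^2$ at a rate independent of $a$ and $b$. So the conditional expectation onto an internal tensor factor is a definable function, and the unit ball of the factor is a definable set. Taking $b=1$, we also see that for each $\gamma>0$ there is $t$ such that every $M_m$ contains unitaries $v_1,\dots,v_t$ with
\begin{equation}\label{eq:expander}
\|\Theta(x)-\tr(x)\|_2\le\gamma\|x-\tr(x)\|_2,\qquad\text{where }\Theta(x):=\frac1t\sum_{i=1}^tv_i^*xv_i.
\end{equation}

Call a formula \emph{Lipschitz} if it is built using Lipschitz connectives. If $p$ vanishes on a nonempty set $S$, if $d(\cdot,S)\le p$, and if $f$ is $C$-Lipschitz, then $\inf_Sf=\inf(f+Cp)$, and similarly for suprema. Applying this from the innermost quantifier outwards, we associate to each Lipschitz formula $\psi$ a Lipschitz formula $\psi^v$ with two extra variables. When $v$ is as in Fact \ref{fact:gap} and the other arguments lie in $1\otimes M_b$, the value of $\psi^v$ in $M_a\otimes M_b$ is the value of $\psi$ in $M_b$. In the same way, Lipschitz formulae may quantify over \emph{symmetries}, that is, self-adjoint unitaries: take for $p$ a suitable multiple of $\|x-x^*\|_2+\|1-x^2\|_2$.

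If $b'/b$ is infinitesimal, then $M_b$ has a corner of trace infinitely close to $1$ with $M_{b'}$ as a tensor factor. Passing to such a corner does not affect the tracial ultraproduct, and we will do so without comment.

\begin{lem}\label{lem:groups}
Suppose that $M_n=M_a\otimes M_b$ and that $\pi:H\to\mathrm U(a)$ is an internal representation of an internal finite group, with $|H|^2/b$ infinitesimal. Then $\pi(H)$ is a definable subset of $\M_\bn$.
\end{lem}

\begin{proof}
We may assume that $M_b$ has a tensor factor $B(\ell^2H)\otimes B(\ell^2H)$. Let $\lambda$ be the left regular representation, and let $V(\delta_g\otimes\delta_h)=\delta_g\otimes\delta_{gh}$. By \cite[Lemma 5.1]{AG}, every unitary $u$ on $\ell^2H$ satisfies
\[
d(u,\lambda(H))\le\|V(u\otimes1)V^*-u\otimes u\|_2,
\]
and the right-hand side vanishes on $\lambda(H)$. Since $u\otimes u$ is a word in $u\otimes1$ and the flip, the first copy of $\lambda(H)$ is definable. The unitary $W=\sum_h\pi(h)\otimes e_{hh}$ satisfies $\lambda(g)^*W\lambda(g)W^*=\pi(g)$. Thus $\pi(H)$ is the image of a definable set under a definable function.
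\end{proof}

When $n=2^l$, each of $P(k)$ and $Y(k)$ is a product of seven groups of the same kind, each living on at most $l/6$ tensor factors. By the lemma, $P(k)$ and $Y(k)$ are definable for all $k\le l$.

The next lemma is essentially contained in the proof of \cite[Theorem 3.2]{AG}.

\begin{lem}\label{lem:finite}
Let $X\subseteq(\M_\bn)_1$ be a definable set whose points are at mutual distance at least $\sqrt2$. Then $X$ is the bijective image of an internal finite subset of $(M_n)_1$. If a definable predicate $\varphi$ takes no value in an interval $(a,b)$ on $X^r$, then $\{\xi\in X^r:\varphi(\xi)\le a\}$ is internal.
\end{lem}

\begin{proof}
Let $\tilde d$ be an internal lifting of $d(\cdot,X)$. For each standard $\delta>0$, every $x$ admits $y$ with $\tilde d(y)\le\delta$ and $\|x-y\|_2\le\tilde d(x)+\delta$. By overspill, this holds for some infinitesimal $\delta$. Then $\{\tilde d\le\delta\}$ maps onto $X$, and a maximal internal $1$-separated subset of it maps bijectively. For the last assertion, compare an internal lifting of $\varphi$ with $(a+b)/2$.
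\end{proof}

\subsection{Proof of Theorem \ref{thm:shatter}}

We need two more ingredients. The first says that a tuple of matrices can encode almost as many smaller tuples as the dimensions allow, and that decoding does not increase the error. We regard $M_{2^k}$ as the subalgebra $1\otimes M_{2^k}$ of $M_{2^{k+\lambda}}$.

\begin{thm}\label{thm:branch}
For every $\varepsilon>0$ there are positive integers $\lambda,\mu,s,l_0$ with $(2-\varepsilon)\lambda\le\mu\le2\lambda$, a number $\sigma\in(0,1)$, nonnegative Lipschitz formulae $\psi_b(x,y,z)$ for $b\in\{0,1\}^\mu$, and finite sets $C_k\subseteq(M_{2^k})_1^s$ for $k\ge l_0$, with the following properties.

Each $C_k$ has at least two elements, and distinct elements are at distance greater than $2\sigma$. For each $k\ge l_0$ there is a tuple $z$ from $M_{2^{k+\lambda}}$ such that every family $(y^b)_{b\in\{0,1\}^\mu}$ in $C_k$ has a \emph{parent} $x^0\in C_{k+\lambda}$. This means that the following hold in $M_{2^{k+\lambda}}$ for every $b$:
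\begin{enumerate}
\item[(i)] $\psi_b(x^0,y^b,z)=0$.
\item[(ii)] If $x\in(M_{2^{k+\lambda}})_1^s$ and $y\in(M_{2^k})_1^s$ satisfy $\|x-x^0\|_2\le\sigma$ and $\psi_b(x,y,z)\le\sigma^2$, then $\|y-y^b\|_2\le\sigma$.
\end{enumerate}
\end{thm}

The second allows us to quantify over sequences.

\begin{thm}\label{thm:sequences}
Let $n=2^l$ and $N=N(l')$, where $\lim_\cU l'/l<1$. There are an internal integer $K>l$, an internal cyclic group $U=\{u^i:0\le i<K\}$ of unitaries in $M_n$, and an internal map $\Delta:(M_n)_1^{18}\times U\to N_1$ such that:
\begin{enumerate}
\item In $\M_\bn$, the set $U$ is definable and $\Delta$ induces a definable function.
\item For every internal sequence $(x_i)_{i<K}$ in $N_1$, there is $c$ with $\Delta(c,u^i)=x_i$ for all $i<K$.
\end{enumerate}
\end{thm}

We use $\Delta$ coordinatewise for sequences of tuples.

\begin{proof}[Proof of Theorem \ref{thm:shatter}]
Apply Theorem \ref{thm:branch} with $\varepsilon$ so small that $\mu/2\lambda>\lim_\cU k/l$. Set
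\[
T:=\lceil2k/\mu\rceil,\qquad l':=l_0+\lambda T,\qquad N^i:=N(l'-\lambda i)\quad(0\le i\le T).
\]
Then $k\le l'$ and $\lim_\cU l'/l<1$. Let $E_i$ be the conditional expectation onto $N^i$, and take $K,u,U,\Delta$ from Theorem \ref{thm:sequences} for $N=N^0$.

\emph{Addresses.} List the $2k$ generators of $P(k)$, padded with copies of $1$, as $h_{i,r}$ with $0\le i<T$ and $1\le r\le\mu$. For $g\in P(k)$, define $b_i(g)\in\{0,1\}^\mu$ by
\[
\tr(gh_{i,r}g^*h_{i,r})=(-1)^{b_i(g)_r}.
\]
The word $b_0(g)\cdots b_{T-1}(g)$ is the \emph{address} of $g$. It determines $g$ up to sign. Fix a unitary $\mathsf H$ conjugating each copy of $\mathsf X$ to the corresponding copy of $\mathsf Z$, and identify $Y^2$ with a subset of $P(k)$ by the definable map $(g,g')\mapsto g\mathsf Hg'\mathsf H^*$. Distinct elements of $Y^2$ then have distinct addresses.

\emph{One step.} For $i<T$, let $a_i$ be the following tuple $(e,v,v',h,z)$ from $N^0$. We take $e=1$ and $h=(h_{i,r})_r$. The pairs $v$ and $v'$ are given by Fact \ref{fact:gap} for the tensor factors $N^i$ and $N^{i+1}$ of $N^0$. The tuple $z$ is given by Theorem \ref{thm:branch} for $N^{i+1}\subseteq N^i$. For $T\le i<K$, let $a_i$ be the zero tuple. Consider the Lipschitz formulae
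\begin{align*}
\Psi_0(x,y,g,a)&:=\min_b\max\Big(\psi_b^v(x,y,z),\ \max_r|\tr(gh_rg^*h_r)-(-1)^{b_r}|\Big),\\
\Psi(x,y,g,a)&:=\min\Big(\|e\|_2,\ \max\big(p_v(x),p_{v'}(y),\Psi_0(x,y,g,a)\big)\Big).
\end{align*}
We evaluate them in $N^0$. As $N^0$ is definable, this yields definable predicates on $\M_\bn$. Note that $\Psi(\cdot,a_i)=0$ for $i\ge T$. By the Lipschitz property, there is a standard $\varepsilon_0\in(0,\sigma)$ such that, for $i<T$, $g\in P(k)$, and $x,y\in(N^0)_1^s$,
\begin{equation}\label{eq:step}
\Psi(x,y,g,a_i)\le\varepsilon_0\quad\Longrightarrow\quad\psi_{b_i(g)}(E_ix,E_{i+1}y,z)\le\sigma^2\ \text{ in }N^i.
\end{equation}

\emph{The predicate.} Choose $c^*$ with $\Delta(c^*,u^i)=a_i$ for all $i$, and distinct $y_0,y_1\in C_{l_0}$. Let $\chi(x,g)$ be the infimum over $c$ of the maximum of
\begin{gather*}
\|\Delta(c,1)-x\|_2,\qquad\|\Delta(c,u^T)-y_1\|_2,\\
\sup_{w\in U}\Psi\big(\Delta(c,w),\Delta(c,uw),g,\Delta(c^*,w)\big).
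\end{gather*}
This is a definable predicate. We claim that $\varphi:=1\dminus\chi/\varepsilon_0$ is as required, where $\dminus$ is truncated subtraction.

Let $S\subseteq Y^2$ be internal. Consider the tree of words of length at most $T$ in the alphabet $\{0,1\}^\mu$. Label a leaf by $y_1$ if it is the address of an element of $S$, and by $y_0$ otherwise. By internal recursion, label every other vertex by a parent of the labels of its children. Let $x$ be the label of the root. Given $g\in Y^2$, let $x=x_0,x_1,\dots,x_T$ be the labels along the address of $g$.

If $g\in S$, then $x_T=y_1$. A tuple $c$ coding this sequence, padded with zeros, witnesses $\chi(x,g)=0$ by Theorem \ref{thm:branch}(i).

Conversely, suppose that $\chi(x,g)<\varepsilon_0$. Take an internal representative $c$ of a witness and set $x_i':=E_i\Delta(c,u^i)$. Then $\|x_0'-x_0\|_2\le\sigma$. By \eqref{eq:step}, Theorem \ref{thm:branch}(ii), and internal induction, $\|x_i'-x_i\|_2\le\sigma$ for all $i\le T$. Since also $\|x_T'-y_1\|_2\le\sigma$, we have $x_T=y_1$, that is, $g\in S$.
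\end{proof}

\subsection{Finishing the proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Write $\theta=p/q$, and let $\alpha:\M_\bn\to\M_\bm$ be an isomorphism. Assume first that $n=2^l$ with $l$ divisible by $q$. Set
\[
P:=P(l),\qquad Y:=Y(pl/q),\qquad Y_1:=Y(l/q),
\]
and let $P',Y',Y_1'$ be their images under $\alpha$. These are definable. By Lemma \ref{lem:finite}, $P'$ is an internal finite group with internal subgroups $Y'$ and $Y_1'$.

\emph{The map $\alpha:Y\to Y'$ is a $2$-isomorphism.} Let $\varphi$ be given by Theorem \ref{thm:shatter}, and let $\varphi'$ be its transport by $\alpha$. By Lemma \ref{lem:finite}, $\alpha$ sends internal subsets of $Y^2$ to internal subsets of $Y'^2$. The same lemma shows that $(\varphi,Y)$ has the following property, which $(\varphi',Y')$ inherits:
\begin{quote}
If $\varphi(x,\cdot)$ takes no value in $(\frac13,\frac23)$ on $Y^2$ and $\xi\in Y^2$, then for some $x'$, the function $\varphi(x',\cdot)$ is the indicator of $\{\varphi(x,\cdot)\ge\frac23\}\cup\{\xi\}$ on $Y^2$.
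\end{quote}
Let $\tilde\varphi$ be an internal lifting of $\varphi'$. Consider the internal family of those $S\subseteq Y'^2$ for which some $x$ satisfies $|\tilde\varphi(x,\cdot)-1_S|\le\frac14$ on $Y'^2$. It contains $\emptyset$ and is closed under adding a point, so it contains every internal $S$. By Lemma \ref{lem:finite} again, $\alpha^{-1}(S)$ is internal for every such $S$.

\emph{The size of $Y'$.} The inclusion of $P'$ in $M_m$ can be chosen unitary-valued, and it is multiplicative up to a uniformly infinitesimal error. By the Gowers--Hatami theorem (see \cite[Theorem 1.6]{DOT} or \cite[Fact 3.4]{AG}), after enlarging $m$ by a factor infinitely close to $1$, it is uniformly infinitely close to an internal representation $\pi$. Let $\zeta\in P'$ be the central involution corresponding to $-1$. Discarding an eigenspace of infinitesimal relative dimension, we may assume that $\pi(\zeta)=-1$.

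Every $g\in P'\setminus\{1,\zeta\}$ is conjugate to $\zeta g$, since the same is true in $P$. Thus the character of any irreducible constituent of $\pi$ vanishes off $\{1,\zeta\}$. It follows that all constituents have dimension $\sqrt{|P'|/2}$ and are equivalent. Averaging over $P$ shows that $P$ has trivial relative commutant in $\M_\bn$. Hence $P'$ has trivial relative commutant in $\M_\bm$, so the multiplicity is $1$ and $|P'|\sim2m^2$.

Multiplying suitable conjugates of elements of $Y_1$ gives definable bijections $Y_1^p\to Y$ and $\{\pm1\}\times Y_1^{2q}\to P$. Their transports by $\alpha$ are internal, by Lemma \ref{lem:finite}. Therefore $|P'|=2|Y_1'|^{2q}$ and $|Y'|=|Y_1'|^p\sim m^\theta$. As $|Y|=n^\theta$, Proposition \ref{prop:ring} settles this case.

\emph{The general case.} Let $l$ be the least multiple of $q$ with $2^l\ge n$, and let $t:=\lim_\cU2^l/n\in[1,2^q]$. Amplifying by $t$ gives an isomorphism between the matrix ultraproducts of sizes $2^l$ and $\lfloor tm\rfloor$. So there is a $2$-isomorphism $\beta:Y\to Y'$ with $|Y|=2^{\theta l}$ and $|Y'|\sim(tm)^\theta$. Restrict it to an internal set $Y_0\subseteq Y$ of size $\lfloor n^\theta\rfloor$. For standard positive integers $a,b$, the inequality $a|Y_0|\le b|Y|$ asserts the existence of an internal injection, which is described by $ab$ binary relations on $Y$. It is therefore equivalent to $a|\beta(Y_0)|\le b|Y'|$. Hence $|\beta(Y_0)|\sim t^{-\theta}|Y'|\sim m^\theta$, and Proposition \ref{prop:ring} applies.
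\end{proof}

We now deduce the remaining assertions of the introduction. An ultrapower of $\M_\bn$ or $\E_\bn$ is an ultraproduct of the same kind along a product ultrafilter. If $\E_\bn\equiv\E_\bm$, then the Keisler--Shelah theorem and Theorem \ref{thm:main}(1) show that $\M_\bn$ and $\M_\bm$ have isomorphic ultrapowers, so $\M_\bn\equiv\M_\bm$.

Conversely, suppose that $\M_\bn\equiv\M_\bm$, and enumerate the theory of $\E_{\bn^\theta}$. Apply Theorem \ref{thm:main}(2) to isomorphic ultrapowers of the two factors \cite[Theorem 5.7]{BBHU}. For each standard $i$, we find that for almost all $j$ there is an integer $r$ with $|r/m_j^\theta-1|<1/i$ such that $M_r(\F_2)$ satisfies the first $i$ sentences of that theory. Diagonalizing gives $\br\sim\bm^\theta$ with $\E_\br\equiv\E_{\bn^\theta}$.

In the corollary, (b) implies (c) by Theorem \ref{thm:main}(1), and (c) implies (a) by passing to the quotients by the trace kernels. To see that (a) implies (b), write $\theta=\theta_1\theta_2$ with $\theta_1,\theta_2\in(0,1)$ rational and apply Theorem \ref{thm:main}(2) to $\bn^{\theta_1}$, $\bm^{\theta_1}$, and $\theta_2$.

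\begin{remark}\label{rem:fundamental}
As we saw above, a $2$-isomorphism preserves the standard parts of the relative sizes of internal subsets. It also preserves the property of having size a power of $2$, since this can be expressed in the arithmetic of Section \ref{sec:lift}. Using Keisler--Shelah, it follows that $\lim_\cU\log_2n\in\mathbb R/\Z$ is an invariant of $\approx_\fo$. Thus if $\M_\bn$ is elementarily equivalent to its amplification by $t$, then $\theta\log_2t\in\Z$ for all rational $\theta\in(0,1)$, and so $t=1$. This is the main theorem of \cite{AG}.
\end{remark}

\section{Proof of Theorem \ref{thm:branch}}\label{sec:branch}

All objects in this section are standard. We view $M_m$ as a real Hilbert space of dimension $2m^2$, with inner product $\langle x,y\rangle=\operatorname{Re}\tr(x^*y)$. A \emph{Ginibre matrix} $G\in M_m$ has independent centered complex Gaussian entries of variance $1/m$. Thus $\Ex\|G\|_2^2=1$, and $\langle G,x\rangle$ has variance $\|x\|_2^2/(2m^2)$. Moreover, $\|G\|\le3$ with probability tending to $1$ as $m\to\infty$.

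\subsection{Rounding to a large discrete set}

\begin{prop}\label{prop:round}
There are $\rho\in(0,1)$ and a nonnegative Lipschitz formula $Q(x,y)$, with further parameter variables, such that the following holds for all large even $m$. There are parameters in $M_m$ and a $10\rho$-separated set $D_m\subseteq(M_m)_1$ with $|D_m|\ge e^{2m^2}$ such that, for all $d\in D_m$ and all contractions $x,y$,
\[
\|x-d\|_2\le2\rho\quad\Longrightarrow\quad Q(x,d)=0\ \text{ and }\ Q(x,y)\ge\|y-d\|_2^2.
\]
\end{prop}

Fix an odd integer $\ell$ so large that $\rho:=\ell^{-1/2}$ satisfies
\begin{equation}\label{eq:rho}
(60\rho)^{-1/4}\ge e^{10^4+2}.
\end{equation}
Take $t$ and $v_1,\dots,v_t$ as in \eqref{eq:expander} with $\gamma=1/(16\ell)$. For a symmetry $u\in M_m$, define the unit vector
\[
W(u):=t^{-\ell/2}\big(v_{i_1}uv_{i_2}u\cdots v_{i_\ell}u\big)_{i_1,\dots,i_\ell}
\]
in the Hilbert space direct sum of $t^\ell$ copies of $M_m$. Set $\kappa(u,u'):=\langle W(u),W(u')\rangle$. This kernel is close to $\tr(uu')^\ell$, the covariance of a pure $\ell$-spin glass.

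\begin{lem}\label{lem:kernel}
For symmetries $u,u'$, we have $1-\kappa(u,u')\le\rho^{-2}\|u-u'\|_2^2$. If $\|u-u'\|_2\ge\rho$, then $\kappa(u,u')\le3/4$.
\end{lem}

\begin{proof}
Let $q:=\tr(uu')=1-\frac12\|u-u'\|_2^2$ and $\xi:=\sqrt{1-q^2}=\|uu'-q\|_2$. Define contractions $a_0:=1$ and $a_{i+1}:=u\Theta(a_i)u'$, so that $\kappa(u,u')=\operatorname{Re}\tr(a_\ell)$. Write
\[
a_{i+1}=\tr(a_i)uu'+u\big(\Theta(a_i)-\tr(a_i)\big)u'.
\]
This shows that $b_i:=\|a_i-\tr(a_i)\|_2$ satisfies $b_{i+1}\le\xi+\gamma b_i$, whence $b_i\le2\xi$. It also shows that
\[
|\tr(a_{i+1})-q\tr(a_i)|=\big|\tr\big((\Theta(a_i)-\tr(a_i))(u'u-q)\big)\big|\le2\gamma\xi^2.
\]
Therefore $|\kappa(u,u')-q^\ell|\le2\gamma\ell\xi^2=(1-q^2)/8$. It follows that
\[
1-\kappa(u,u')\le(\ell+\tfrac14)(1-q)\le\ell\|u-u'\|_2^2.
\]
If $\|u-u'\|_2\ge\rho$, then $q\le1-1/(2\ell)$. As $\ell$ is odd, $\kappa(u,u')\le e^{-1/2}+1/8<3/4$.
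\end{proof}

For a tuple $G=(G_{\mathbf i})$ of $t^\ell$ matrices, set $H(u):=\langle G,W(u)\rangle$. Call a symmetry $u_0$ a \emph{peak} if $H(u)\le H(u_0)-5$ for all symmetries $u$ with $\rho\le\|u-u_0\|_2\le10\rho$.

\begin{lem}\label{lem:peaks}
For all large even $m$, there is a tuple $G$ with all $\|G_{\mathbf i}\|\le145$ that has a $12\rho$-separated set of at least $e^{2m^2}$ peaks.
\end{lem}

\begin{proof}
Put $\nu:=2m^2$, and let the $G_{\mathbf i}$ be independent Ginibre matrices. Fix a symmetry $u_0$, and let $B$ be the set of symmetries within $10\rho$ of $u_0$. By Lemma \ref{lem:kernel}, the increments of $H$ are dominated in variance by those of $u\mapsto\sqrt2\rho^{-1}\langle G_0,u-u_0\rangle$, with $G_0$ Ginibre. The Sudakov--Fernique inequality gives $\Ex\sup_BH\le10\sqrt2<15$.

Decompose $G=G^\perp+H(u_0)W(u_0)$. The two summands are independent, and $H(u_0)$ has variance $1/\nu$. Let $H^\perp(u):=\langle G^\perp,W(u)\rangle$. By Jensen's inequality, $\Ex\sup_BH^\perp\le15$. This supremum is nonnegative because $H^\perp(u_0)=0$. So for large $m$, with probability at least $1/4$, we have $\sup_BH^\perp\le30$ and all $\|G^\perp_{\mathbf i}\|\le4$. Independently, $140\le H(u_0)\le141$ with probability at least $e^{-10^4\nu}$. When both events occur, all $\|G_{\mathbf i}\|\le145$, and every $u\in B$ with $\|u-u_0\|_2\ge\rho$ satisfies
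\[
H(u)-H(u_0)=H^\perp(u)-(1-\kappa(u,u_0))H(u_0)\le30-35.
\]
Thus, with probability at least $\frac14e^{-10^4\nu}$, the norm bound holds and $u_0$ is a peak.

It remains to find enough candidates $u_0$. The space $M_{m/2}$ has real dimension $\nu/4$. Bounding the Gaussian density by its maximum shows that a Ginibre matrix in $M_{m/2}$ lies in a given $2$-norm ball of radius $\delta$ with probability at most $(\sqrt e\,\delta)^{\nu/4}$. One third of this matrix is a contraction with probability at least $1/2$. Hence a maximal $12\rho$-separated subset of $(M_{m/2})_1$ has at least $\frac12(60\rho)^{-\nu/4}$ elements. The map
\[
a\mapsto\begin{pmatrix}(1-aa^*)^{1/2}&a\\a^*&-(1-a^*a)^{1/2}\end{pmatrix}
\]
sends contractions to symmetries and does not decrease distances. By \eqref{eq:rho}, the expected number of peaks among the resulting symmetries, counted only when the norm bound holds, is at least $\frac18e^{2\nu}\ge e^\nu$. Some outcome attains this number.
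\end{proof}

A peak is only located up to distance $\rho$. To obtain exact points, we replace each peak by a weighted circumcenter.

\begin{proof}[Proof of Proposition \ref{prop:round}]
Take $G$ from Lemma \ref{lem:peaks}. Then $H$ is a Lipschitz formula in the parameters $v_i$ and $G_{\mathbf i}/145$, and $|H|\le h:=145t^{\ell/2}$. Let $\Lambda:=(2h+5)/(3\rho)$. With $u$ ranging over symmetries, set
\begin{align*}
F(x,y)&:=\sup_u\Big(\|y-u\|_2^2+H(u)-\Lambda\big(\|u-x\|_2\dminus4\rho\big)\Big),\\
Q(x,y)&:=F(x,y)-\inf_{y'}F(x,y').
\end{align*}
These formulae do not depend on $m$.

Let $u_0$ be a peak, and suppose that $\|x-u_0\|_2\le3\rho$. If $\|u-u_0\|_2\le\rho$, the last term in the supremum vanishes. If $\rho<\|u-u_0\|_2\le10\rho$, the whole expression is at most $4+H(u_0)-5$. If $\|u-u_0\|_2>10\rho$, it is at most $4+h-3\rho\Lambda=-h-1$. In the last two cases it is less than its value at $u_0$. Therefore
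\[
F(x,y)=F_0(y):=\sup_{\|u-u_0\|_2\le\rho}\big(\|y-u\|_2^2+H(u)\big),
\]
which does not depend on $x$. The function $F_0(y)-\|y\|_2^2$ is convex. So $F_0$ has a unique minimizer $d$ on the unit ball, and $F_0(y)\ge F_0(d)+\|y-d\|_2^2$ there. The nearest point projection onto the convex set of contractions within $\rho$ of $u_0$ does not increase $F_0$, so $\|d-u_0\|_2\le\rho$. In particular, the above applies whenever $\|x-d\|_2\le2\rho$. Let $D_m$ consist of the points $d$ obtained from the peaks of Lemma \ref{lem:peaks}.
\end{proof}

\subsection{Encoding smaller matrices}

For a tuple $\vec x=(x_1,\dots,x_r)$, write $\operatorname{av}(\vec x):=\frac1r\sum_ix_i$. The point of the next proposition is that $r$ and $\eta$ do not depend on $L$.

\begin{prop}\label{prop:pack}
For every $\delta\in(0,1)$, there are an integer $r$ and $\eta\in(0,1)$ with the following property. Let $L$ be an integer with $B:=\lfloor\eta L^2\rfloor\ge1$. For all large even $m$, there are linear maps $\Phi_1,\dots,\Phi_B:M_{Lm}\to1\otimes M_m$ such that:
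\begin{enumerate}
\item Each $\Phi_b$ is a sum of $C_L$ maps $x\mapsto axa'$, with $a,a'$ contractions, where $C_L$ does not depend on $m$.
\item For all $y_1,\dots,y_B\in(M_m)_1$, there is $\vec d\in D_{Lm}^r$ such that $\|\Phi_b(\operatorname{av}(\vec d\,))-y_b\|_1\le\delta$ for at least half of the indices $b$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $D:=D_{Lm}$, $\nu:=2L^2m^2$, and $\delta':=\delta/10$. By Sudakov's minoration and Proposition \ref{prop:round}, there is an absolute constant $\omega\in(0,1)$ such that $\Ex\max_{d\in D}\langle G,d\rangle\ge\omega$ for a Ginibre matrix $G\in M_{Lm}$. Take $t$ and $v_1,\dots,v_t\in\mathrm U(m)$ as in \eqref{eq:expander}, now with $\gamma=(\omega\delta')^2$.

Equip $M_m^B$ with the inner product $\frac1B\sum_b\langle z_b,z_b'\rangle$ and the corresponding norm $|z|$. With independent Ginibre matrices $G_{b,i}\in M_{Lm}$, define
\[
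\Gamma(z):=\frac1{\omega\sqrt{Bt}}\sum_{b,i}G_{b,i}(1\otimes z_bv_i),
\]
and let $\Phi=(\Phi_b)_b$ be the adjoint of $\Gamma$. Explicitly,
\[
\Phi_b(x)=\omega^{-1}\sqrt{B/t}\,\sum_iE(G_{b,i}^*x)v_i^*.
\]
Here $E(x)=\frac1L\sum_{p,q}e_{pq}xe_{qp}$ is the conditional expectation onto $1\otimes M_m$, the $e_{pq}$ being the matrix units of $M_L\otimes1$. So (1) holds provided that all $\|G_{b,i}\|\le3$.

We next bound the norm of $\Gamma$. Arrange the $L^2$ blocks of $\sum_bG_{b,i}(1\otimes z_b)$ in a column. This column is obtained from the column $(z_b)_b$ by multiplying on the left by an $L^2m\times Bm$ Gaussian matrix with entries of variance $1/(Lm)$. As $B\le L^2$, that matrix has norm at most $3\sqrt L$ with probability tending to $1$. Taking the normalizations into account and summing over $i$, we get
\[
\|\Phi\|=\|\Gamma\|\le C:=3\sqrt t/\omega
\]
with probability tending to $1$. The constant $C$ depends only on $\delta$.

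For a tuple $z$ of contractions, let $w(z):=\max_{d\in D}\langle\Gamma(z),d\rangle$. The matrix $\Gamma(z)$ is distributed as $\omega^{-1}G(1\otimes a^{1/2})$, where $a:=\Theta(\frac1B\sum_bz_b^*z_b)$. By \eqref{eq:expander},
\[
\big\|a^{1/2}-|z|\big\|_2^2\le\big\|a-|z|^2\big\|_1\le\gamma.
\]
Consequently,
\[
\Ex\,w(z)\ge\omega^{-1}\big(|z|\omega-\gamma^{1/2}\big)=|z|-\delta'.
\]
Each $\langle\Gamma(z),d\rangle$ has variance at most $1/(\omega^2\nu)$. By Gaussian concentration, $w(z)\ge|z|-2\delta'$ except with probability at most $\exp(-\omega^2\delta'^2\nu/2)$.

The set of tuples of contractions has a $(\delta'/C)$-net of size at most $(3C/\delta')^{2Bm^2}\le(3C/\delta')^{\eta\nu}$. Choose $\eta$ with $\eta\log(3C/\delta')<\omega^2\delta'^2/2$. By the union bound, for large $m$ there is an outcome for which (1) holds, $\|\Gamma\|\le C$, and
\[
w(z)\ge|z|-4\delta'\qquad\text{for all }z\in(M_m)_1^B.
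\]

Now let $y\in(M_m)_1^B$. By the minimax theorem,
\begin{align*}
\min_{x\in\operatorname{conv}D}\frac1B\sum_b\|y_b-\Phi_b(x)\|_1
&=\max_{z\in(M_m)_1^B}\Big(\frac1B\sum_b\langle z_b,y_b\rangle-w(z)\Big)\\
&\le\max_z\big(|z|-w(z)\big)\le4\delta'.
\end{align*}
By Maurey's sampling argument, every point of $\operatorname{conv}D$ is within $r^{-1/2}$ of $\operatorname{av}(\vec d\,)$ in $2$-norm for some $\vec d\in D^r$. Choose $r$ with $Cr^{-1/2}\le\delta'$. We obtain $\vec d$ for which the mean error is at most $5\delta'=\delta/2$, and (2) follows from Markov's inequality.
\end{proof}

\subsection{Parents}

\begin{proof}[Proof of Theorem \ref{thm:branch}]
Take $r$ and $\eta$ from Proposition \ref{prop:pack} for $\delta:=\rho^2/2$. Set
\[
L:=2^\lambda,\quad B:=\lfloor\eta L^2\rfloor,\quad R:=5\lambda,\quad s:=rR+1,\quad\mu:=\lfloor\log_2(B/s)\rfloor.
\]
Then $2\lambda-O(\log\lambda)\le\mu\le2\lambda$, so we may fix $\lambda$ with $\mu\ge\max(1,(2-\varepsilon)\lambda)$. Let
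\[
I:=\{0,1\}^\mu\times\{1,\dots,s\},
\]
so that $|I|\le B$. Let $\mathcal F$ be the set of functions $I\to\{1,\dots,R\}\times\{1,\dots,B\}$. Choose $l_0$ so that both propositions apply and $|D_m|\ge|\mathcal F|$ whenever $m=2^k$ with $k\ge l_0$. Set $C_k:=D_{2^k}^s$. Choose $\sigma\in(0,\rho)$ with $\sigma^2+C_L\sigma\le\delta$.

Fix $m=2^k$, and choose distinct elements $d_f\in D_{Lm}$ for $f\in\mathcal F$. We write an $s$-tuple as $x=(\vec x^{\,1},\dots,\vec x^{\,R},x_s)$, where each $\vec x^{\,i}$ has length $r$. If $f(b,a)=(i,b')$, put $\Phi_{f,b,a}(x):=\Phi_{b'}(\operatorname{av}(\vec x^{\,i}))$. Define
\begin{align*}
\psi_{f,b,a}(x,y)&:=\inf_{w\in(M_m)_1}\max\Big(\|w-\Phi_{f,b,a}(x)\|_1\dminus\delta,\ Q(w,y_a)\Big),\\
\psi_b(x,y)&:=\min_{f\in\mathcal F}\max\Big(\|x_s-d_f\|_2^2,\ \max_a\psi_{f,b,a}(x,y)\Big),
\end{align*}
where $Q$ is evaluated in $M_m$. We have $\|x\|_1=\sup_{\|c\|\le1}\langle c,x\rangle$, and the unit ball of $M_m$ is the image of that of $M_{Lm}$ under the term $E$. So $\psi_b$ is given in $M_{Lm}$ by a Lipschitz formula independent of $m$, evaluated at a tuple $z$ of parameters.

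Let $(y^b_a)_{(b,a)\in I}$ be a family in $D_m$. We build a parent in $R$ rounds. Suppose that $p\geq1$ indices in $I$ are unserved at the start of round $i$. Distribute the corresponding matrices over all $B$ positions, using each at most $\lceil B/p\rceil\le2B/p$ times. Let $\vec d^{\,i}\in D_{Lm}^r$ be given by Proposition \ref{prop:pack}(2). At least $B/2$ positions have error at most $\delta$, and they account for at least $p/4$ indices. Declare each such index $(b,a)$ served, and set $f^0(b,a):=(i,b')$, where $b'$ is one of its successful positions. If no index is unserved, choose $\vec d^{\,i}$ arbitrarily.

Since $(3/4)^RB<1$, every index is eventually served. Thus $x^0:=(\vec d^{\,1},\dots,\vec d^{\,R},d_{f^0})\in C_{k+\lambda}$ satisfies
\[
\|\Phi_{f^0,b,a}(x^0)-y^b_a\|_1\le\delta\qquad\text{for all }(b,a)\in I.
\]
Taking $f=f^0$ and $w=y_a^b$ proves (i).

For (ii), suppose that $\|x-x^0\|_2\le\sigma$ and that $f$ witnesses $\psi_b(x,y)\le\sigma^2$. Then $\|d_f-d_{f^0}\|_2\le2\sigma$, so $f=f^0$. For each $a$, let $w$ attain the infimum in $\psi_{f,b,a}(x,y)$. Then
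\[
\|w-y^b_a\|_1\le(\delta+\sigma^2)+C_L\sigma+\delta\le3\delta.
\]
Both matrices are contractions, so $\|w-y_a^b\|_2^2\le6\delta<4\rho^2$. By Proposition \ref{prop:round}, $\|y_a-y_a^b\|_2^2\le Q(w,y_a)\le\sigma^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:sequences}}\label{sec:sequences}

A long sequence of unitaries cannot be stored as a direct sum, since each summand would have negligible trace. Instead, we store their products in all possible orders, and recover one factor by cancelling a prefix and a suffix.

For an integer $J$, let $\Omega_J$ be the set of triples $(\omega,p,q)$, where $\omega:\{1,\dots,J\}\to\Z/J$ is a bijection and $1\le p,q\le J$. Given $i\in\Z/J$, write $t=\omega^{-1}(i)$ and define
\begin{align*}
\sigma_i(\omega,p,q)&:=(\omega\circ(t\ p),\,t,\,q),\\
\sigma_i'(\omega,p,q)&:=(\omega\circ(t\ q),\,p,\,t).
\end{align*}
Here $(t\ p)$ is the transposition, or the identity if $t=p$. Both maps are involutions of $\Omega_J$, and we regard them as unitaries in $A_J:=B(\ell^2\Omega_J)$. Let $e_i\in A_J$ be the diagonal projection onto the triples with $q\le t\le p$. Its trace is
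\[
\tau_J=J^{-3}\sum_{t=1}^Jt(J+1-t)\ge\frac16.
\]
The representation $\pi_J$ of $\Z/J$ given by $\pi_J(i)(\omega,p,q)=(\omega+i,p,q)$ conjugates $(e_0,\sigma_0,\sigma_0')$ to $(e_i,\sigma_i,\sigma_i')$.

For a matrix algebra $B$ and contractions $c_0,c_1,c_2\in A_J\otimes B$, set
\[
\Delta_J(c,i):=\tau_J^{-1}E_{1\otimes B}\big(e_i\,(\sigma_ic_1^*\sigma_i)\,c_0\,(\sigma_i'c_2^*\sigma_i')\big).
\]
This is a contraction, as $x\mapsto\tau_J^{-1}E_{1\otimes B}(e_ix)$ is unital and completely positive.

\begin{lem}\label{lem:code}
For all unitaries $x_i\in B$, $i\in\Z/J$, there are unitaries $c_0,c_1,c_2\in A_J\otimes B$ with $\Delta_J(c,i)=x_i$ for every $i$.
\end{lem}

\begin{proof}
Take the block diagonal unitaries whose blocks at $\xi=(\omega,p,q)$ are
\begin{align*}
c_0(\xi)&=x_{\omega(1)}\cdots x_{\omega(J)},\\
c_1(\xi)&=x_{\omega(1)}\cdots x_{\omega(p-1)},\\
c_2(\xi)&=x_{\omega(q+1)}\cdots x_{\omega(J)}.
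\end{align*}
Suppose that $q\le t\le p$. Then $(t\ p)$ fixes the positions before $t$, and $(t\ q)$ fixes those after $t$. So $c_1(\sigma_i\xi)$ is the part of the word $c_0(\xi)$ preceding $x_i$, and $c_2(\sigma_i'\xi)$ is the part following it. Hence
\[
e_i(\sigma_ic_1^*\sigma_i)c_0(\sigma_i'c_2^*\sigma_i')=e_i\otimes x_i.\qedhere
\]
\end{proof}

The size of $A_l$ exceeds $2^l$, so we apply the lemma twice with $J$ near $\sqrt l$.

\begin{proof}[Proof of Theorem \ref{thm:sequences}]
Let $J:=\lceil\sqrt l\,\rceil$ and $K:=J(J+1)$, so that $\Z/K\cong\Z/J\times\Z/(J+1)$. We have $|\Omega_J||\Omega_{J+1}|=2^{O(\sqrt l\log l)}$, while $\lim_\cU(l-l')/l>0$. We may therefore assume that
\[
M_n=A_{J+1}\otimes A_J\otimes M_b\otimes N,
\]
with $K^2/b$ infinitesimal. Set $u:=\pi_{J+1}(1)\otimes\pi_J(1)$. By Lemma \ref{lem:groups}, $U$ is definable.

Given nine contractions in $M_n$ and $i\in\Z/K$, apply $\Delta_{J+1}(\cdot,i)$ to each of three consecutive triples, apply $\Delta_J(\cdot,i)$ to the three results, and then apply $E_N$. Given eighteen contractions $c$, let $\Delta(c,u^i)$ be the average of the outputs for the first nine and the last nine. Every operator used here that depends on $i$ is the conjugate by $u^i$ of a fixed parameter. The conditional expectations are definable and the scalars are bounded. This proves (1).

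Let $(x_i)$ be an internal family of unitaries in $N$, indexed by $\Z/J\times\Z/(J+1)$. For each value of the second index, Lemma \ref{lem:code} codes the corresponding $J$ unitaries by three unitaries in $A_J\otimes N$. This produces three families indexed by $\Z/(J+1)$, and the lemma codes each of them by three unitaries in $A_{J+1}\otimes A_J\otimes N$. The procedure above recovers $x_i$ from these nine unitaries. Since every contraction in a matrix algebra is the average of two unitaries, (2) follows.
\end{proof}

\section{Proof of Theorem \ref{thm:lift}}\label{sec:lift}

We show that, to any fixed precision in operator norm, a bounded matrix can be described by boundedly many binary relations, and that norms and traces can be computed from the description.

Let $\mathfrak N_n$ be the two-sorted structure consisting of the ordered set $[n]:=\{0,\dots,n-1\}$, the set of all binary relations on $[n]$, and membership. A $2$-isomorphism $\beta:[n]\to[m]$ takes the order of $[n]$ to an internal linear order on $[m]$. Composing with an internal permutation, we may assume that this is the usual order. Then $\beta$ is an isomorphism between the ultraproducts of the structures $\mathfrak N_n$ and $\mathfrak N_m$.

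Call a relation \emph{expressible} if, for large $n$, it is defined in $\mathfrak N_n$ by a parameter-free first-order formula independent of $n$. Such relations are preserved by $\beta$. For fixed $C$, an integer of absolute value at most $n^C$ is represented by its sign and boundedly many digits in base $n$. A sequence of $n$ such integers is represented by boundedly many binary relations, so we may quantify over these sequences. In particular, recursions of length $n$ are expressible. This gives the sum and product of two digits, and hence of any two such integers. It also gives the sum of an expressible sequence of $n$ such integers, by quantifying over the sequence of partial sums.

For $x\in M_n$, define
\[
\|x\|_*:=\max\big\{\|x\xi\|/\|\xi\|:\ 0\ne\xi\in\Z[i]^n,\ \max_a|\xi_a|\le2n\big\}.
\]
Rounding $n$ times a norming unit vector shows that
\begin{equation}\label{eq:norm}
(1-2n^{-1/2})\|x\|\le\|x\|_*\le\|x\|.
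\end{equation}
Let $q:=\lceil\sqrt n\,\rceil$. For a standard positive integer $k$, set
\[
\Lambda_k(n):=\big\{x\in M_n:\ kq\,x\in M_n(\Z[i]),\ \|x\|_*\le k\big\}.
\]

\begin{lem}\label{lem:dense}
The union of the internal sets $\Lambda_k(n)$, over standard $k$, has dense image in $\A_\bn$.
\end{lem}

\begin{proof}
Given $x\in M_n$, round the real and imaginary parts of its entries independently to adjacent multiples of $1/(kq)$, in such a way that the errors have mean zero. The error matrix has independent centered entries of modulus at most $\sqrt2/(kq)$. Its expected operator norm is at most $C/k$ for an absolute constant $C$ \cite[Theorem 4.4.5]{V}. If $k$ is large compared with $\|x\|$, some outcome therefore lies in $\Lambda_k(n)$ and is within $C/k$ of $x$.
\end{proof}

\begin{lem}\label{lem:express}
The elements of $\Lambda_k(n)$ can be coded bijectively by an expressible set of tuples of binary relations, of length depending only on $k$. For every $*$-polynomial $f$ over $\mathbb Q(i)$, every rational $c$, and all $k_1,\dots,k_r$, the conditions
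\[
\|f(x_1,\dots,x_r)\|_*\le c\qquad\text{and}\qquad\operatorname{Re}\tr f(x_1,\dots,x_r)\le c
\]
are expressible in terms of the codes of $x_i\in\Lambda_{k_i}(n)$.
\end{lem}

\begin{proof}
Let $x\in\Lambda_k(n)$ and $z:=kq\,x$. For large $n$, \eqref{eq:norm} gives $\|x\|\le2k$, so each row of $z$ has $\ell^1$-norm at most $\sqrt n\cdot2k^2q\le4k^2n$. Split $z$ into four matrices with nonnegative integer entries, namely the entrywise positive and negative parts of its real and imaginary parts. Code a row $(c_0,\dots,c_{n-1})$ of any of these by the set
\[
\{c_0+\dots+c_b+b:\ b<n\}\subseteq[(4k^2+1)n].
\]
Thus $x$ is coded by $4(4k^2+1)$ binary relations on $[n]$. The entries of $z$ are expressible from the code, by quantifying over the increasing enumeration of the set coding the relevant row.

Consequently, if $\xi$ is a vector of polynomially bounded Gaussian integers, then the vectors $z\xi$ and $z^*\xi$ are expressible, and their entries are again polynomially bounded. After multiplying by a fixed integer and a fixed power of $q$, the vector $f(x_1,\dots,x_r)\xi$ is obtained by boundedly many such operations and linear combinations. Quantifying over $\xi$ expresses the condition on $\|\cdot\|_*$. In particular, the set of codes of elements of $\Lambda_k(n)$ is expressible. Taking for $\xi$ the standard basis vectors and summing the diagonal entries expresses the condition on the trace.
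\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
By Lemma \ref{lem:express}, $\beta$ induces a bijection $\Lambda_k(n)\to\Lambda_k(m)$ for each standard $k$. By the same lemma and \eqref{eq:norm}, every $*$-polynomial over $\mathbb Q(i)$ in elements of these sets has the same norm and the same trace in $\A_\bn$ as the corresponding polynomial in their images has in $\A_\bm$. We therefore obtain a well-defined, isometric, trace-preserving isomorphism between the $*$-algebras over $\mathbb Q(i)$ that they generate. These are dense by Lemma \ref{lem:dense}, so the isomorphism extends to $\A_\bn\cong\A_\bm$.
\end{proof}

\end{document}
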